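\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\vv}{\jap{v}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\ba}{\mathbf a}

\title[The inhomogeneous isotropic Boltzmann equation]{Large-data global regularity for the inhomogeneous isotropic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isotropic Boltzmann equation was introduced by Snelson as a model for the non-cutoff Boltzmann equation with very soft potentials. We prove that the spatially inhomogeneous equation on the torus has a unique global smooth solution for smooth, polynomially decaying data of any size, in every dimension $d\ge 2$, whenever $\gamma>-d$ and $-2\le\gamma<-2s$. Nothing is assumed about the hydrodynamic quantities, and vacuum is allowed. For $d=2$ this is the entire very soft range. In the whole space we construct global classical solutions from large measurable data, and show that they disperse at the rate of free transport when $d+\gamma>1$.

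The key is a nonlinear maximum principle: the scale-critical quantity $\sup_{x,v}|v|^{d+\gamma}f$ is nonincreasing in time, despite the positive quadratic reaction term. This principle holds if and only if $\gamma\ge-2$.\\
\noindent\textbf{MSC(2020)}: 35Q20, 35B50, 35B65, 35R11.\\
\noindent\textbf{Keywords}: Boltzmann equation, very soft potentials, global regularity, maximum principle
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: large data in collisional kinetic theory}
It is not known whether smooth solutions of the non-cutoff Boltzmann equation
\[
\partial_t f+v\cdot\nabla_x f=Q_B(f,f)
\]
with large data remain smooth. The collision kernel has two parameters: the homogeneity $\gamma>-d$ in the relative velocity, and the order $2s\in(0,2)$ of the angular singularity. If $\gamma+2s\in[0,2]$, Imbert and Silvestre \cite{IS3} proved that solutions stay smooth as long as the mass, energy and entropy densities are controlled. For \emph{very soft potentials}, $\gamma+2s<0$, even this conditional statement is open. For solutions independent of $x$ there has been decisive progress through the monotonicity of the Fisher information \cite{GS,ISV}, but the Fisher information in $v$ is not monotone under free transport.

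Snelson \cite{Sn} proposed an isotropic model of the very soft regime. It keeps the scaling of $Q_B$, the nonlocal diffusion with a coefficient depending on $f$, and the positive reaction term. Using a weighted fractional Hardy inequality, he treated the space homogeneous model for part of the range $\gamma<-2$. Among his open problems are the range $\gamma\ge-2$ and conditional regularity in the inhomogeneous case. We show that for $\gamma\geq -2$ the inhomogeneous model is globally regular \emph{unconditionally}.

\subsection{The isotropic Boltzmann model}
Throughout the paper,
\begin{equation}\label{e:par}
d\ge2,\qquad 0<s<1,\qquad -d<\gamma<-2s,\qquad d<q\le d+2s,
\end{equation}
where $q$ is a decay exponent. We set
\[
\mu=-\gamma-2s>0,\qquad \kappa=d+\gamma>0,\qquad\text{so that}\quad \kappa+\mu+2s=d .
\]
Up to a positive factor, which can be absorbed into $f$, the collision operator of \cite{Sn} is
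\[
Q(f,g)=\iint_{\R^{2d}}\frac{|v-v_*+w|^{\gamma+2s}}{|w|^{d+2s}}\,[g(v+w)f(v_*-w)-g(v)f(v_*)]\dd w\dd v_* .
\]
We use the equivalent form \cite[Section 2.2]{Sn}
\[
Q(f,g)=a[f]\,Lg+b[f]\,g,\qquad Lg(v)=\mathrm{p.v.}\int_{\R^d}\frac{g(v+w)-g(v)}{|w|^{d+2s}}\dd w ,
\]
where $a[f]=f*|\cdot|^{-\mu}$ and $b[f]=c_R\,f*|\cdot|^{\gamma}$ are convolutions in $v$, and
\begin{equation}\label{e:cR}
c_R=\frac{\pi^{d/2}\,\Gamma(1-s)}{s\,\Gamma(\frac d2+s)}\cdot
\frac{\Gamma(\frac\kappa2+s)\,\Gamma(\frac\mu2+s)}{\Gamma(\frac\kappa2)\,\Gamma(\frac\mu2)}>0 .
\end{equation}
The isotropic Boltzmann equation is
\begin{equation}\label{e:main}
\partial_t f+v\cdot\nabla_x f=Q(f,f).
\end{equation}

\subsection{Main results}
With $\vv=\sqrt{1+|v|^2}$, define
\[
\|g\|_n=\max_{|k|\le n}\ \sup_{x,v}\ \vv^q|\partial^k_{x,v}g(x,v)| .
\]
A \emph{smooth solution} is a pointwise solution $f\ge0$ such that every $\partial^k_{x,v}f$ is $C^1$ in $(t,x,v)$ and every $\|f(t)\|_n$ is bounded on compact time intervals. Functions on $\T^d$ are regarded as periodic functions on $\R^d$.

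\begin{theorem}\label{t:main}
Assume \eqref{e:par} and $\gamma\ge-2$. Let $f_{\rm in}:\T^d\times\R^d\to[0,\infty)$ satisfy $\|f_{\rm in}\|_n<\infty$ for all $n$. Then \eqref{e:main} has a unique smooth solution on $[0,\infty)\times\T^d\times\R^d$ with $f(0)=f_{\rm in}$. With $N=\|f_{\rm in}\|_0$ and $C=C(d,\gamma,s,q)$,
\begin{equation}\label{e:bound}
f(t,x,v)\le CNe^{CNt}\vv^{-q}.
\end{equation}
\end{theorem}

When $d=2$, the condition $\gamma\ge-2$ is automatic. When $d=3$, the theorem covers $-2\le\gamma<-2s$ for every $s\in(0,1)$. It rests on the following a priori estimate.

\begin{theorem}\label{t:max}
Assume \eqref{e:par} and $\gamma\ge-2$. For any smooth solution of \eqref{e:main} on $\T^d\times\R^d$ and any $u\in\R^d$, the quantities
\[
\sup_{x,v}f(t,x,v)\qquad\text{and}\qquad\sup_{x,v}|v-u|^{d+\gamma}f(t,x,v)
\]
are nonincreasing in $t$. If instead $-d<\gamma<-2$, each of the two assertions is false, even for solutions independent of $x$.
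\end{theorem}

The second quantity has the dimension of a collision frequency. It is invariant under the symmetry $f\mapsto R^{d+\gamma}f(t,Rx,Rv)$ of \eqref{e:main} when $u=0$. The same principle holds with $x-(1+t)v$ in place of $v-u$, and this gives a large-data result in the whole space.

\begin{theorem}\label{t:whole}
Assume \eqref{e:par} and $\gamma\ge-2$. Let $f_{\rm in}$ be measurable on $\R^d\times\R^d$, with $0\le f_{\rm in}\le N\jap{(x,v)}^{-q}$, and bounded below by a positive constant on some ball. Then there is $f>0$ on $(0,\infty)\times\R^{2d}$ such that $f$, $(\partial_t+v\cdot\nabla_x)f$ and $Lf$ are continuous, \eqref{e:main} and \eqref{e:bound} hold everywhere, and $f(t)\to f_{\rm in}$ in distributions as $t\to0$.

If moreover $d+\gamma>1$, then for all $t>0$,
\begin{equation}\label{e:disp}
f(t,x,v)\le CNe^{CN}\jap{x-(1+t)v}^{-q},\qquad \int_{\R^d}f(t,x,v)\dd v\le\frac{CNe^{CN}}{(1+t)^{d}},
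\end{equation}
and $f(t,x+tv,v)$ converges weak-$*$ in $L^\infty(\R^{2d})$, as $t\to\infty$, to an almost everywhere positive limit.
\end{theorem}

We describe the idea behind Theorem \ref{t:max}. At a point where $f$ touches a barrier, the usual approach \cite{Si,Sn} bounds the diffusion coefficient $a[f]$ from below by hydrodynamic quantities, and estimates the reaction term separately. We instead optimize $a[f]$, $Lf$ and $b[f]$ together. Each of them is an integral, against a power of the radius, of the spherical means of $f$ around the contact point. Once $b[f]$ is fixed, a single configuration minimizes both $a[f]$ and $-Lf$: the barrier, cut off outside a ball. This leaves a one-parameter family of inequalities. For the barrier $|v|^{-d-\gamma}$, inversion in the unit sphere reduces large balls to small ones, and small balls reduce to an inequality for the Gamma function that holds exactly when $\gamma\ge-2$.

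\subsection{Local existence}
For nonzero, compactly supported $g\ge0$ one has $Q(g,g)\approx|v|^{-d+\gamma}$ at infinity, so the model creates polynomial tails at once. For this reason we do not use the local theory of \cite{Sn}, which is stated for arbitrarily large weights, and we prove what we need directly. It is convenient to include a parameter $\eps\in[0,1]$:
\begin{equation}\label{e:eps}
\partial_t f+v\cdot\nabla_x f=A\,Lf+b[f]f,\qquad A=a[f]+\eps\vv^{-\mu}.
\end{equation}

\begin{theorem}\label{t:local}
Assume \eqref{e:par}, and let $f_{\rm in}:\R^{2d}\to[0,\infty)$ satisfy $\|f_{\rm in}\|_n<\infty$ for all $n$. Then \eqref{e:eps} has a unique smooth solution with $f(0)=f_{\rm in}$ on $[0,T_0]$, where $T_0=c/(1+\|f_{\rm in}\|_2)$ and $c=c(d,\gamma,s,q)>0$.
\end{theorem}

By uniqueness, periodicity in $x$ and independence of $x$ are preserved.

\subsection{Comparison with related equations}
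For the Boltzmann and Landau equations, Golding, Henderson and Silvestre \cite{GHS} proved that velocity decay propagates as long as $\sup_{x,v}\vv^{d+\gamma}f$ is integrable in time, and deduced a continuation criterion. Our Lemma \ref{l:tail} is the analogue of their contact estimate. Theorem \ref{t:max} says that, for the isotropic model, the quantity in their criterion is bounded a priori. No such bound is available for the original equations. Indeed, the Landau equation with very hard potentials can blow up \cite{BCG}.

The isotropic Landau equation of Krieger and Strain \cite{KS} is the limit $s\to1$ of the model. In the space homogeneous case it was studied in \cite{GG}, and Bowman and Ji \cite{BJ} proved global existence for $d=3$ and $\gamma\in[-3,-2]$. Our interval $[-2,-2s)$ collapses as $s\to1$, because the mechanism is nonlocal: the diffusion at a maximum point must feel that $f$ is small far away.

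Large-data global regularity is known for some inhomogeneous nonlinear Fokker--Planck models \cite{IM,AZ}. There the collision operator is a linear operator multiplied by a function of $(t,x)$, so multiples of a fixed Maxwellian are barriers by linear comparison. Here linear comparison is of no help, since $Q(f,1)=b[f]>0$.

Weights in $x-tv$ are a standard tool near vacuum, see \cite{Luk,Ch} for the Landau and non-cutoff Boltzmann equations. Theorem \ref{t:whole} needs no smallness.

\subsection{Open problems}
We do not treat $\gamma<-2$, which contains the range of the homogeneous theorem in \cite{Sn}. By the second half of Theorem \ref{t:max}, a different estimate is needed there. We do not prove uniqueness in Theorem \ref{t:whole}, or strong convergence as $t\to\infty$. Finally, the proof of Theorem \ref{t:max} uses isotropy in an essential way, and we make no claim about $Q_B$.

\subsection{Notation}
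We write $\cT=\partial_t+v\cdot\nabla_x$ and $z=(x,v)$. We split $L=L_0+L_1$ according to $|w|<1$ and $|w|\ge1$. The letter $\chi$ denotes a smooth cutoff with $0\le\chi\le1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Constants, including those in $\lesssim$, may depend on $d,\gamma,s,q$ and on the quantities indicated in each statement. They do not depend on $\eps$ unless we say so.

\subsection{Organization of the paper}
Section \ref{s:tools} collects elementary tools. Section \ref{s:max}, the core of the paper, proves Theorem \ref{t:max}. Sections \ref{s:lower} and \ref{s:reg} give lower bounds and regularity estimates. Theorems \ref{t:main} and \ref{t:whole} are proved in Section \ref{s:global}. The local theory, which depends only on Section \ref{s:tools}, is postponed to Section \ref{s:local}. Appendix \ref{s:app} contains a Schauder estimate.

\section{Basic properties and tools}\label{s:tools}

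\subsection{Power functions and scaling}
The formula for the fractional Laplacian of a power \cite[Table 1]{Kw} gives
\begin{equation}\label{e:power}
L|v|^{-\mu}=-c_R|v|^{-\mu-2s},\qquad L|v|^{-\kappa}=-c_R|v|^{-\kappa-2s}.
\end{equation}
The two constants agree because \eqref{e:cR} is symmetric in $\mu$ and $\kappa$. The first identity says that $La[g]=-b[g]$. If $g(v)=Nh((v-u)/R)$ with $R\in\R\setminus\{0\}$, then
\begin{equation}\label{e:scale}
Q(g,g)(v)=N^2|R|^{\kappa}\,Q(h,h)\big((v-u)/R\big).
\end{equation}

For $d<p\le d+2s$, splitting each convolution according to whether the argument of $\jap{\cdot}^{-p}$ lies in $B_{|v|/2}$ gives
\begin{equation}\label{e:conv}
a[\jap\cdot^{-p}]\lesssim\vv^{-\mu},\qquad b[\jap\cdot^{-p}]\lesssim1,\qquad
\int_{|w|\ge1}\frac{\jap{v+w}^{-p}}{|w|^{d+2s}}\dd w\lesssim\vv^{-p}.
\end{equation}
By Taylor's formula, $|L_0\vv^{-m}|\lesssim_m\vv^{-m}$ for every $m$. Hence $|L\vv^{-q}|\lesssim\vv^{-q}$, and similarly $\|Lg\|_0\lesssim\|g\|_2$.

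Fix a non-integer $\sigma$ with $2s<\sigma<\min\{2,2s+\kappa\}$. If $|g|\le\vv^{-q}$, then
\begin{equation}\label{e:areg}
\|a[g]\|_{C^\sigma(B_3(v_0))}\lesssim\jap{v_0}^{-\mu}.
\end{equation}
Indeed, the part of $g$ in $B_4(v_0)$ contributes a Riesz potential of order $d-\mu=2s+\kappa$ of a function of size $\jap{v_0}^{-q}$. For the remaining part, differentiate the kernel and use \eqref{e:conv}.

\subsection{Linear comparison}

\begin{lemma}\label{l:comp}
Let $A\ge0$ and $c$ be bounded functions on $[t_0,t_1]\times\R^{2d}$, let $\nu\in[0,1]$, and let $(\mathcal L,m)$ be $(L,q)$ or $(L_0,2q)$. Set $P=\cT-A\mathcal L-c-\nu\Delta_{x,v}$. Let $h$ be bounded, $C^1$ in all variables and $C^2$ in $(x,v)$.
\begin{enumerate}
\item[(a)] If $Ph\le0$ and $h(t_0)\le0$, then $h\le0$.
\item[(b)] If $Ph\le F\vv^{-m}$ and $h(t_0)\le H\vv^{-m}$ for constants $F,H\ge0$, then
\[
h\le e^{K(t-t_0)}\big(H+F(t-t_0)\big)\vv^{-m},\qquad K=C(1+\|A\|_{L^\infty}+\|c\|_{L^\infty}).
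\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal L\jap z^s$ is bounded, $\Phi=e^{K't}\jap z^{s}$ satisfies $P\Phi>0$ for large $K'$. If $h<\delta\Phi$ failed for some $\delta>0$, there would be a first contact point, because $\Phi\to\infty$ as $|z|\to\infty$. At that point $P(h-\delta\Phi)\ge0$, a contradiction. This proves (a). For (b), apply (a) to the difference of the two sides.
\end{proof}

\section{Time-independent pointwise bounds}\label{s:max}

Let $\lambda=c_R/|\Sp|$. The balance between reaction and diffusion is measured by
\[
\Theta=\frac{2s(\kappa+2s)}{\kappa}\,\lambda .
\]

\begin{lemma}\label{l:Theta}
Under \eqref{e:par}, $\Theta\le1$ if and only if $\gamma\ge-2$.
\end{lemma}

\begin{proof}
Let $H(r)=\log\Gamma(r+s)-\log\Gamma(r)$ for $r>0$. The function $(\log\Gamma)''(r)=\sum_{n\ge0}(r+n)^{-2}$ is strictly decreasing, so $H$ is strictly concave. From \eqref{e:cR} and $|\Sp|=2\pi^{d/2}/\Gamma(\frac d2)$,
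\[
\Theta=\frac{\Gamma(1-s)\Gamma(\frac d2)}{\Gamma(\frac d2+s)}\cdot\frac{\Gamma(\frac\kappa2+1+s)}{\Gamma(\frac\kappa2+1)}\cdot\frac{\Gamma(\frac\mu2+s)}{\Gamma(\frac\mu2)} ,
\]
that is,
\[
\log\Theta=H\big(\tfrac\mu2\big)+H\big(\tfrac\kappa2+1\big)-H(1-s)-H\big(\tfrac d2\big).
\]
The pairs $(\frac\mu2,\frac\kappa2+1)$ and $(1-s,\frac d2)$ have the same sum, and $\frac\mu2=1-s-\frac{\gamma+2}2$. If $\gamma\ge-2$, the second pair lies between the members of the first, so $\log\Theta\le0$. If $\gamma<-2$, then $1-s<\frac\mu2<\frac d2$. The first pair then lies strictly between the members of the second, so $\log\Theta>0$.
\end{proof}

The next proposition is the main new estimate.

\begin{proposition}\label{p:contact}
Let $\gamma\ge-2$, $j\in\{0,\kappa\}$ and $u\in\R^d$. Let $g\in C^2(\R^d)$ satisfy $0\le g\lesssim\vv^{-q}$. If $|v-u|^jg(v)$ attains a positive maximum at $v_0$, then $Q(g,g)(v_0)\le0$.
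\end{proposition}

\begin{proof}
By \eqref{e:scale} we may assume $u=0$, $|v_0|=1$ and $g(v_0)=1$, so that $g\le|v|^{-j}$. Define the spherical means
\[
m(r)=\frac1{|\Sp|}\int_{\Sp}g(v_0+r\omega)\dd\omega,\qquad U(r)=\frac1{|\Sp|}\int_{\Sp}|v_0+r\omega|^{-j}\dd\omega .
\]
Then $0\le m\le U$, and both functions are $1+O(r^2)$ as $r\to0$. The function $U$ is locally integrable because $j<d$. In polar coordinates,
\begin{equation}\label{e:polar}
Q(g,g)(v_0)=|\Sp|^2\big(\lambda\,\cB(m)-\cA(m)\,\cD(m)\big),
\end{equation}
where
\[
\cA(m)=\int_0^\infty m\,r^{\kappa+2s-1}\dd r,\qquad
\cB(m)=\int_0^\infty m\,r^{\kappa-1}\dd r,\qquad
\cD(m)=\int_0^\infty\frac{1-m}{r^{1+2s}}\dd r .
\]

\emph{Step 1: reduction to balls.} This is a double use of the bathtub principle \cite[Theorem 1.14]{LL}. Let $m_\rho=U1_{(0,\rho)}$, and write $\cA_\rho,\cB_\rho,\cD_\rho$ for the three functionals evaluated at $m_\rho$. Since $U\sim r^{-j}$ at infinity and $j\le\kappa$, the function $\cB_\rho$ increases continuously from $0$ to $\infty$. Choose $\rho$ with $\cB_\rho=\cB(m)$. The difference $m-m_\rho$ is nonpositive on $(0,\rho)$ and nonnegative on $(\rho,\infty)$, and its integral against $r^{\kappa-1}$ vanishes. Therefore
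\begin{align*}
\cA(m)-\cA_\rho&=\int_0^\infty(m-m_\rho)\,r^{\kappa-1}\big(r^{2s}-\rho^{2s}\big)\dd r\ge0,\\
\cD(m)-\cD_\rho&=\int_0^\infty(m-m_\rho)\,r^{\kappa-1}\big(\rho^{-\kappa-2s}-r^{-\kappa-2s}\big)\dd r\ge0 .
\end{align*}
It is thus enough to prove
\begin{equation}\label{e:goal}
\lambda\,\cB_\rho\le\cA_\rho\,\cD_\rho\qquad\text{for all }\rho>0 .
\end{equation}
Indeed, \eqref{e:goal} forces $\cD_\rho>0$, and then $\lambda\cB(m)\le\cA_\rho\cD_\rho\le\cA(m)\cD(m)$.

If $j=0$, then $U=1$, so $\cA_\rho=\rho^{\kappa+2s}/(\kappa+2s)$, $\cB_\rho=\rho^\kappa/\kappa$ and $\cD_\rho=\rho^{-2s}/(2s)$. Thus
\begin{equation}\label{e:ball}
\lambda\,\cB_\rho=\Theta\,\cA_\rho\,\cD_\rho ,
\end{equation}
and Lemma \ref{l:Theta} gives \eqref{e:goal}. From now on $j=\kappa$.

\emph{Step 2: reduction to $\rho\le1$.} Since $|v_0+r\omega|=|rv_0+\omega|$, we have $U(1/r)=r^\kappa U(r)$. The second identity in \eqref{e:power}, evaluated at $v_0$, reads $\cD(U)=\lambda$. Substituting $r\mapsto1/r$, we find
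\begin{equation}\label{e:D}
\cD_\rho=\lambda+\int_\rho^\infty U\,r^{-1-2s}\dd r=\lambda+\cA_{1/\rho}.
\end{equation}
So \eqref{e:goal} is equivalent to
\[
\lambda(\cB_\rho-\cA_\rho)\le\cA_\rho\,\cA_{1/\rho},
\]
and the right side is unchanged by $\rho\mapsto1/\rho$. For $\rho>1$, the same substitution on $(1/\rho,1)$ gives
\begin{align*}
(\cB_\rho-\cA_\rho)-(\cB_{1/\rho}-\cA_{1/\rho})&=\int_{1/\rho}^\rho U\,r^{\kappa-1}(1-r^{2s})\dd r\\
&=\int_1^\rho U\,(r^{2s}-1)(r^{-2s}-r^\kappa)\frac{\dd r}r\le0 .
\end{align*}
Hence \eqref{e:goal} for $1/\rho$ implies \eqref{e:goal} for $\rho$.

\emph{Step 3: the case $\rho\le1$.} Away from the origin, $\Delta|v|^{-\kappa}=\kappa(\gamma+2)|v|^{-\kappa-2}\ge0$. So $U$ is nondecreasing on $[0,1)$, and $U\ge1$ there. Apply Chebyshev's integral inequality to the nondecreasing functions $U$ and $r^{2s}$, with the measure $r^{\kappa-1}\dd r$ on $(0,\rho)$. This gives
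\[
\cA_\rho\ge\frac{\kappa\,\rho^{2s}}{\kappa+2s}\,\cB_\rho .
\]
Let $\lambda_*=\frac1{2s}-\frac1{\kappa+2s}$, so that $\lambda=\Theta\lambda_*$ and $0<\lambda_*\le\rho^{-2s}/(2s)$. By \eqref{e:D}, $U\ge1$ on $(0,1)$, and $\Theta\le1$,
\begin{align*}
\cD_\rho=\lambda+\cA_1+\int_\rho^1U\,r^{-1-2s}\dd r
&\ge\lambda+\frac1{\kappa+2s}+\frac{\rho^{-2s}-1}{2s}\\
&=\frac{\rho^{-2s}}{2s}-(1-\Theta)\lambda_*\ \ge\ \Theta\,\frac{\rho^{-2s}}{2s}.
\end{align*}
Multiplying the two bounds, $\cA_\rho\cD_\rho\ge\frac{\kappa\Theta}{2s(\kappa+2s)}\cB_\rho=\lambda\cB_\rho$.
\end{proof}

Decay like $|v|^{-\kappa}$ is too slow to make $a[f]$ finite. As in \cite{GHS}, it nevertheless gives a linear estimate for stronger weights.

\begin{lemma}\label{l:tail}
Let $p\in[\frac{d+q}2,q]$, and let $g\in C^2(\R^d)$ satisfy $0\le g\le N|v-u|^{-\kappa}$. Suppose that $|v-u|^pg$ attains its maximum at $v_0$, with value $NR^{p-\kappa}>0$. Then
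\[
Lg(v_0)\le C_0R^{-2s}g(v_0),\qquad Q(g,g)(v_0)\le C_0Ng(v_0),
\]
where $C_0$ depends only on $d,\gamma,s,q$.
\end{lemma}

\begin{proof}
Writing $g=NR^{-\kappa}h((v-u)/R)$ and using \eqref{e:scale}, we may assume $u=0$ and $N=R=1$. Then $g\le\min\{|v|^{-\kappa},|v|^{-p}\}$ and $g(v_0)=|v_0|^{-p}$. In particular $|v_0|\ge1$ and $\int g\lesssim1$.

Since $|v|^{-p}$ touches $g$ from above at $v_0$, the region $|w|<|v_0|/2$ contributes at most $C|v_0|^{-p-2s}$ to $Lg(v_0)$. The rest contributes at most $C|v_0|^{-d-2s}\int g$. As $p\le d+2s$, we get $Lg(v_0)\le Cg(v_0)$. Finally $a[g](v_0)+b[g](v_0)\lesssim1$, because $\int g\lesssim 1$ and $g\lesssim1$ on $B_{1/2}(v_0)$.
\end{proof}

\begin{proposition}\label{p:apriori}
Let $\gamma\ge-2$, and let $f$ be a smooth solution of \eqref{e:eps} on $[0,T]$. Assume one of the following:
\begin{enumerate}
\item[(i)] $f$ is periodic in $x$, and $(y,\theta)=(v-u,1)$ for some $u\in\R^d$;
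\item[(ii)] $f(0)\lesssim\jap z^{-q}$, and $(y,\theta)$ is either $(v,1)$ or $(x-(1+t)v,\,1+t)$.
\end{enumerate}
Then $\sup_{x,v}f$ and $\sup_{x,v}|y|^\kappa f$ are nonincreasing. If $f\le N\jap y^{-q}$ at $t=0$, then
\begin{equation}\label{e:apriori}
f\le2^{q/2}N\jap y^{-q}e^{E(t)},\qquad E(t)=C_0\int_0^t\big(N\theta^{-\kappa}+\eps\theta^{2s}\big)\dd t' .
\end{equation}
\end{proposition}

\begin{proof}
Let $0\le j<q$. We first check that $|y|^jf$ tends to zero at infinity in phase space, uniformly on $[0,T]$. In case (i) this is clear. In case (ii), $A$ and $b[f]$ are bounded, so Lemma \ref{l:comp}(a) gives $f\le Ce^{Kt}\jap{x-(1+t)v}^{-q}$ for some $C,K$. Together with $f\lesssim\vv^{-q}$, this shows that $\jap z^qf$ is bounded.

Consequently, if $|y|^jf$ starts strictly below a positive $C^1$ function $M(t)$ and does not stay below it, there is a first contact point. Since $\cT y=0$, at that point
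\begin{equation}\label{e:first}
M'(t)\le|y|^j\big(Q(f,f)+\eps\vv^{-\mu}Lf\big).
\end{equation}
For fixed $(t,x)$ we have $|y|=\theta|v-u'|$ for some $u'\in\R^d$.

Let $j\in\{0,\kappa\}$. At the contact point, $Q(f,f)\le0$ by Proposition \ref{p:contact}. Also $Lf\le0$, because a multiple of $|v-u'|^{-j}$ touches $f$ from above and $L|v-u'|^{-j}\le0$. Thus \eqref{e:first} is impossible for $M(t)=\sup(|y|^jf)|_{t=0}+\delta(1+t)$ with $\delta>0$. We let $\delta\to0$. The same argument applies from any initial time, which proves the monotonicity.

If $f\le N\jap y^{-q}$ at $t=0$, we now know that $f\le N\min\{1,|y|^{-\kappa}\}$. Take $j=p\in[\frac{d+q}2,q)$ and $M(t)=Ne^{\delta(1+t)+E(t)}$. At a contact point, Lemma \ref{l:tail} applies with $N\theta^{-\kappa}$ in place of $N$, and with $(\theta R)^{p-\kappa}=M/N\ge1$. So \eqref{e:first} gives $M'\le E'M$, a contradiction. Letting $\delta\to0$ and $p\to q$, we obtain $f\le Ne^{E(t)}|y|^{-q}$. Together with $f\le N$, this gives \eqref{e:apriori}.
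\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
The monotonicity is contained in Proposition \ref{p:apriori}. Let $\gamma<-2$, so that $\Theta>1$. Take a smooth $g(v)$ with $1_{B_1}\le g\le1_{B_{1+\delta}}$. By \eqref{e:polar} and \eqref{e:ball}, with spherical means centered at the origin, $Q(g,g)(0)>0$ for small $\delta$. The solution with data $g$ given by Theorem \ref{t:local} has $\partial_tf>0$ at a maximum point at $t=0$, so its supremum increases.

For the weighted quantity, use the data $g_u=|u|^\kappa|v-u|^{-\kappa}g$. The function $|v-u|^\kappa g_u$ is maximal at $v=0$. As $|u|\to\infty$, $g_u\to g$ in $C^2$ with fixed support, so $Q(g_u,g_u)(0)>0$ for large $|u|$.
\end{proof}

\section{Lower bounds}\label{s:lower}

Next we show that vacuum regions fill instantly. The strategy, which alternates collisions and transport, is that of Henderson, Snelson and Tarfulea \cite{HST}.

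\begin{lemma}\label{l:lower}
Let $f$ be a smooth solution of \eqref{e:eps} on $[0,T)$, $T<\infty$, with $\|f(t)\|_0\le M$. Suppose that $f(0)\ge\delta>0$ on $B_r(x_0)\times B_r(v_0)$. For any $\tau>0$ and $R\ge1$ there is $c>0$, depending on $M,T,\tau,R,\delta,r,x_0,v_0$, such that
\[
f\ge c\ \text{ on }[\tau,T)\times B_R\times B_R,\qquad a[f]\ge c\vv^{-\mu}\ \text{ on }[\tau,T)\times B_R\times\R^d .
\]
\end{lemma}

\begin{proof}
The second bound follows from the first. We use only $\cT f\ge ALf$ and $a[f]\le A\lesssim1+M$. Assume $r\le1$. For $V\ge1+|v_0|$ set
\[
\varphi_0=\chi\Big(\frac{x-x_0-tv}r\Big)\chi\Big(\frac{v-v_0}r\Big),\qquad
\varphi=\chi\Big(\frac{8(x-x_0-tv)}r\Big)\chi\Big(\frac v{2V}\Big).
\]
Both functions are annihilated by $\cT$. There is $K\ge1$, depending on $r$ and $M$ but not on $V$, such that $A|L\varphi_0|\le K$ and $A|L\varphi|\le K$ for $t\le1$. Put $t_*(r)=1/(4K)$. We may assume $4\tau\le\min\{t_*(r),t_*(1)\}$.

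\emph{Step 1.} By Lemma \ref{l:comp}(a), $f\ge\delta(\varphi_0-Kt)$ for $t\le 1$. Hence, with $t_1=\min\{\tau,r/(32V)\}$,
\begin{equation}\label{e:core}
f\ge\delta/2\qquad\text{on }[0,t_1]\times B_{r/4}(x_0)\times B_{r/2}(v_0).
\end{equation}

\emph{Step 2.} Let $\zeta(t)$ be smooth, with $\zeta(0)=0$, $0\le\zeta'\le2/t_1$, and $\zeta=1$ for $t\ge t_1$. For $0<\eta\le\delta/4$, let $h=\eta(\zeta\varphi-2Kt-\frac14)$. Suppose that $f$ touches $h$ for the first time at some $t\le t_*(r)$. The contact point has $t>0$ and lies in the support of $\varphi$. At that point $L(f-h)\ge0$ and
\[
0\ge\cT(f-h)\ge A\,L(f-h)+\eta(K-\zeta'\varphi).
\]
This is impossible if $t>t_1$. If $t\le t_1$, then $|x-x_0|<r/4$ and $|v|\le2V$. By \eqref{e:core} and $h\le\delta/4$, both $A$ and $L(f-h)$ are then at least some $c_1(\delta,r,V)>0$. We get a contradiction again if $2\eta/t_1\le c_1^2$. So $f>h$, and
\begin{equation}\label{e:spread}
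f\ge\eta/4\qquad\text{if }\ \tau\le t\le t_*(r),\quad|x-x_0-tv|\le r/16,\quad|v|\le V .
\end{equation}
This holds for any $\tau\in(0,t_*(r)]$, with $\eta$ depending only on $\delta,r,M,V,\tau$.

\emph{Step 3.} Let $2\tau\le t\le t_*(r)$ and $x_1\in B_R$. Set $\tau'=\min\{\tau,t_*(r/32),r/(512R)\}$ and $v_1=(x_1-x_0)/(t-\tau')$. With $V$ large, \eqref{e:spread} bounds $f(t-\tau')$ from below on $B_{r/32}(x_1)\times B_{r/32}(v_1)$, uniformly in $t$ and $x_1$. Apply \eqref{e:spread} again, starting from this ball, with elapsed time $\tau'$. Since $\tau'R\le r/512$, we get $f(t,x_1,v)\ge c$ for $|v|\le R$.

We have a lower bound on $[2\tau,t_*(r)]\times B_R\times B_R$. Now restart the argument $2\tau$ before the end of the interval already covered, with $r=1$ and $x_0=v_0=0$. Each restart extends the interval by at least $t_*(1)/2$, so we reach $T$ in finitely many steps. Since $\tau$ is arbitrary, the lemma follows.
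\end{proof}

\section{Regularity estimates}\label{s:reg}

Let $\cC_\rho=(-\rho,0]\times B_\rho\times B_\rho$. We need two estimates for the linear equation
\begin{equation}\label{e:lin}
\cT g=\ba(t,x,v)\,Lg+F\qquad\text{in }\cC_1 .
\end{equation}
In both, $\ba$ and $F$ are continuous, and $g$ and its $(x,v)$-derivatives are bounded and $C^1$. The constants do not depend on these qualitative assumptions. The first estimate is a special case of the H\"older estimate of Imbert and Silvestre.

\begin{lemma}[{\cite[Theorem 1.5]{IS1}}]\label{l:holder}
Suppose that for $(t,x)\in(-1,0]\times B_1$ we have $|g|\le\Lambda$ on $\R^d$, $|F|\le\Lambda$ on $B_1$, $\ba\ge1/\Lambda$ on $B_3$, and $\|\ba(t,x,\cdot)\|_{C^\sigma(B_3)}\le\Lambda$. Then $\|g\|_{C^\alpha(\cC_{1/2})}\le C$, where $\alpha>0$ and $C$ depend only on $d,s,\sigma,\Lambda$.
\end{lemma}

Let us check the hypotheses (1.3)--(1.7) of \cite{IS1} for the kernel $\ba(v)|v-v'|^{-d-2s}$. The upper bounds and the nondegeneracy condition hold because $\ba\approx1$. The two cancellation conditions ask for bounds on
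\[
\mathrm{p.v.}\int_{B_{1/4}}\frac{\ba(v)-\ba(v+w)}{|w|^{d+2s}}\dd w
\qquad\text{and, if }s\ge\tfrac12,\qquad
\int_{B_r}w\,\frac{\ba(v)-\ba(v+w)}{|w|^{d+2s}}\dd w\quad(r\le\tfrac14).
\]
Both are bounded because $\sigma>2s$. For coercivity, extend $\ba$ from $B_2$ to a $C^\sigma(\R^d)$ function that is bounded below by $1/\Lambda$. Then, for $h$ supported in $B_2$,
\[
-\int\ba\,h\,Lh\dd v=\frac12\iint\ba(v)\frac{|h(v+w)-h(v)|^2}{|w|^{d+2s}}\dd w\dd v-\frac12\int h^2L\ba\dd v ,
\]
and $L\ba$ is bounded.

The second estimate is of Schauder type. It must not require regularity in $t$, because the coefficient seen by a fast particle oscillates rapidly in time. See \cite{IS2,HWZ} for related estimates. We give a proof for all $s\in(0,1)$ in Appendix \ref{s:app}.

\begin{lemma}\label{l:schauder}
Let $0<\alpha<\min\{s,1-s\}$ with $\beta:=2s+\alpha/2\ne1$. Suppose that $\ba\ge1/\Lambda$ in $\cC_1$. Suppose also that, for each $t\in(-1,0]$, the $C^\alpha$ norm of $g(t)$ on $B_1\times\R^d$ and the $C^\alpha$ norms of $\ba(t)$ and $F(t)$ on $B_1\times B_1$ are at most $\Lambda$. Then
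\[
\|g(0,0,\cdot)\|_{C^\beta(B_{1/2})}\le C(d,s,\alpha,\Lambda).
\]
\end{lemma}

\begin{proposition}\label{p:reg}
Let $f$ be a smooth solution of \eqref{e:eps} on $[0,T)$ with $\|f(t)\|_0\le M$, and let $\tau\in(0,1)$ and $c>0$.
\begin{enumerate}
\item[(a)] If $A\ge c\vv^{-\mu}$ for $t\ge\tau/4$, then $|Lf|\le C\vv^{\mu-q}$ for $t\ge\tau$.
\item[(b)] If $A\ge c\vv^{-\mu}$ for $t\ge\tau/4$ and $|x|\le R+3$, then $\|f\|_{C^\alpha([\tau,T)\times B_R\times B_R)}\le C$, and $\|f(t,x,\cdot)\|_{C^\beta(B_R)}\le C$ for $t\ge\tau$ and $|x|\le R$.
\end{enumerate}
Here $C$, $\alpha>0$ and $\beta>2s$ depend on $M,c,\tau$, and in (b) also on $R$.
\end{proposition}

\begin{proof}
Let $\ell(v)=\tau/4$ in case (a) and $\ell(v)=\tau/(4\vv)$ in case (b). Let $r(v)=(\ell(v)\vv^{-\mu})^{1/(2s)}\le1$. The restrictions on $x$ below apply only in case (b).

Given $(t_0,x_0,v_0)$, write $f=f_1+f_2$ with $f_1=\chi((v-v_0)/4)f$. With $\ell$ and $r$ evaluated at $v_0$, let
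\[
\Psi(t,x,v)=(t_0+\ell t,\ x_0+\ell tv_0+\ell rx,\ v_0+rv).
\]
Then \eqref{e:lin} holds for
\[
g=\jap{v_0}^qf_1\circ\Psi,\qquad\ba=\jap{v_0}^\mu A\circ\Psi,\qquad F=\ell\jap{v_0}^q\big(b[f]f+A\,Lf_2\big)\circ\Psi .
\]
On $B_1(v_0)$ we have $Lf_2=\int_{|w|\ge1}f_2(v+w)|w|^{-d-2s}\dd w$. By \eqref{e:conv} and \eqref{e:areg}, Lemma \ref{l:holder} applies whenever $t_0\ge\tau/2$ and $|x_0|\le R+2$, with $\Lambda$ independent of the point. This proves the first bound in (b). It also gives
\begin{equation}\label{e:inc}
|f(t,x,v)-f(t,x',v')|\lesssim\vv^{-q}\Big(\frac{|x-x'|}{\ell(v)r(v)}+\frac{|v-v'|}{r(v)}\Big)^\alpha
\end{equation}
for $t\ge\tau/2$, $|x|\le R+2$ and $|v-v'|\le1$. When the expression in parentheses is at least $1/2$, \eqref{e:inc} follows simply from $\|f\|_0\le M$. For the same reason, \eqref{e:inc} remains true if $\alpha$ is decreased.

Let $\eta=\min\{\mu,(q-d)/2\}$. Decrease $\alpha$ so that it is admissible in Lemma \ref{l:schauder} and $(\ell(v)r(v))^{-\alpha}\lesssim\vv^\eta$. The right side of \eqref{e:inc} is then $\lesssim\vv^{\eta-q}|z-z'|^\alpha$. Use \eqref{e:conv} with $p=q-\eta$. For velocities in $B_1(v_0)$, it shows that the $C^\alpha$ seminorms in $z$ of $A$, $b[f]$ and $Lf_2$ are bounded by constant multiples of $\jap{v_0}^{-\mu}$, $1$ and $\jap{v_0}^{\eta-q}$, respectively.

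Now let $t_0\ge\tau$ and $|x_0|\le R$. On $B_5(v_0)$, the functions $\ell$ and $r$ are comparable to their values at $v_0$, so \eqref{e:inc} bounds $g(t)$ in $C^\alpha(B_1\times\R^d)$. At a fixed time $\Psi$ contracts distances, and $\eta\le\mu$, so $\ba(t)$ and $F(t)$ are bounded in $C^\alpha(B_1\times B_1)$. All these bounds are uniform in $(t_0,x_0,v_0)$. Lemma \ref{l:schauder} now gives the second bound in (b), and also $|Lg(0)|\lesssim1$. In case (a) we conclude that
\[
|Lf(t_0,x_0,v_0)|\le\jap{v_0}^{-q}r^{-2s}|Lg(0)|+|Lf_2(t_0,x_0,v_0)|\lesssim\jap{v_0}^{\mu-q}.\qedhere
\]
\end{proof}

\section{Proof of global existence}\label{s:global}

We use the following estimate for derivatives, which is proved in Section \ref{s:local}.

\begin{lemma}\label{l:bern}
Let $f$ be a smooth solution on $[t_0,t_1]$ of \eqref{e:eps}, possibly with a term $\nu\Delta_{x,v}f$, $\nu\in[0,1]$, added to the right side. Let $n\ge1$ and $K\ge1$, and suppose that on $[t_0,t_1]$
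\[
\|f(t)\|_{n-1}\le K,\qquad|Lf|\le K\vv^{\mu-q},\qquad\text{and, if }n\ge2,\quad|\nabla_{x,v}A|^2\le KA .
\]
Then $1+\|f(t)\|_n\le C_ne^{C_nK(t-t_0)}(1+\|f(t_0)\|_n)$, with $C_n$ independent of $\nu$ and $\eps$.
\end{lemma}

\begin{proposition}\label{p:global}
Let $\gamma\ge-2$, and let $f_{\rm in}$ be as in Theorem \ref{t:local}. Assume either that $\eps=0$ and $f_{\rm in}$ is periodic in $x$, or that $\eps>0$ and $f_{\rm in}\lesssim\jap z^{-q}$. Then the smooth solution of \eqref{e:eps} exists for all $t\ge0$.
\end{proposition}

\begin{proof}
We may assume $f_{\rm in}\not\equiv0$. Suppose that the maximal time of existence $T_*$ is finite. By Theorem \ref{t:local}, $\|f(t)\|_2\to\infty$ as $t\to T_*$. In the rest of this proof, constants may depend on $f_{\rm in}$, $T_*$ and $\eps$.

Proposition \ref{p:apriori} bounds $\|f(t)\|_0$ on $[0,T_*)$. Let $\tau=\frac12\min\{1,T_*\}$. We have $A\ge c\vv^{-\mu}$ for $t\in[\tau/4,T_*)$. This is trivial if $\eps>0$, and follows from Lemma \ref{l:lower} and periodicity if $\eps=0$. Proposition \ref{p:reg}(a) then gives $|Lf|\lesssim\vv^{\mu-q}$ on $[\tau,T_*)$.

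By Lemma \ref{l:bern} with $n=1$, the norm $\|f(t)\|_1$ is bounded on $[\tau,T_*)$. By \eqref{e:conv}, it follows that $|\nabla_{x,v}A|^2\lesssim\vv^{-2\mu}\lesssim A$. Lemma \ref{l:bern} with $n=2$ now bounds $\|f(t)\|_2$ on $[\tau,T_*)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Existence is Proposition \ref{p:global}, and uniqueness follows from Theorem \ref{t:local}. The bound \eqref{e:bound} is \eqref{e:apriori} with $y=v$ and $\eps=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:whole}]
\emph{Construction.} Mollify $f_{\rm in}$ at scale $\eps$, and let $f^\eps$ be the global solution of \eqref{e:eps} with these data. For small $\eps$, the data are at most $CN\jap z^{-q}$ and are uniformly positive on a fixed ball. So \eqref{e:apriori} holds, with $CN$ in place of $N$, for both choices of $y$.

By Lemma \ref{l:lower} and Proposition \ref{p:reg}(b), on each compact subset of $\{t>0\}$ the family $f^\eps$ is uniformly positive, equicontinuous, and bounded in $C^\beta_v$ for some $\beta>2s$. A subsequence therefore converges locally uniformly to some $f>0$. The jumps with $|w|<\varrho$ contribute $O(\varrho^{\beta-2s})$ to $Lf^\eps$, and the decay in $v$ is uniform. Hence $Lf^\eps$, $a[f^\eps]$ and $b[f^\eps]$ converge locally uniformly to $Lf$, $a[f]$ and $b[f]$. Integrating along characteristics, we see that $\cT f$ exists and equals the continuous function $Q(f,f)$. Letting $\eps\to0$ in \eqref{e:apriori} gives \eqref{e:bound}. If $\kappa>1$, it also gives \eqref{e:disp}, because $(1+t)^{-\kappa}$ is integrable.

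\emph{Initial data.} Let $0\le g\le M\vv^{-q}$ be locally of class $C^\beta$ with $\beta>2s$. Let $a=a[g]$ and $\phi\in C_c^\infty(\R^d)$. Since $La=-b[g]$,
\[
\int Q(g,g)\phi\dd v=\int g(v)\Big(a\,L\phi+\int\frac{(a(v+w)-a(v))(\phi(v+w)-\phi(v))}{|w|^{d+2s}}\dd w\Big)\dd v .
\]
By \eqref{e:areg} we have $\|a\|_{C^s}\lesssim M$, so
\begin{equation}\label{e:weak}
\Big|\int Q(g,g)\phi\dd v\Big|\lesssim M^2\|\phi\|_{C^2}.
\end{equation}
Thus, for $\varphi\in C_c^\infty(\R^{2d})$, the functions $t\mapsto\iint f^\eps\varphi$ are uniformly Lipschitz on $[0,1]$. It follows that $f(t)\to f_{\rm in}$ in distributions.

\emph{Large times.} Let $\kappa>1$, $\theta=1+t$ and $\varphi_t(x,v)=\varphi(x-\theta v,v)$, so that $\cT\varphi_t=0$. For fixed $x$, change variables to $y=x-\theta v$. By \eqref{e:scale}, \eqref{e:disp} and \eqref{e:weak}, we get $|\int Q(f,f)\varphi_t\dd v|\lesssim\theta^{-\kappa-d}$, with a constant depending on $N$ and $\varphi$. This integral vanishes unless $|x|\lesssim\theta$. Therefore
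\[
\Big|\frac{\rm d}{{\rm d}t}\iint f\varphi_t\dd v\dd x\Big|\lesssim\theta^{-\kappa},
\]
which is integrable. As $f$ is bounded, $f(t,y+\theta v,v)$ has a weak-$*$ limit. So does $f(t,x+tv,v)$, by the substitution $y=x-v$.

Finally, let $0\le\varphi\le1$. By \eqref{e:disp}, $a[f]\,|L\varphi_t|\le C_1\theta^{\mu-d+2s}=C_1\theta^{-\kappa}$. Choose $t_0>0$ with $C_1\int_{t_0}^\infty\theta^{-\kappa}\dd t\le\frac12$, and $\delta>0$ with $f^\eps(t_0)\ge\delta\varphi_{t_0}$ for all small $\eps$. Apply Lemma \ref{l:comp}(a) to $f^\eps$ and let $\eps\to0$. This gives $f\ge\delta(\varphi_t-\frac12)$ for $t\ge t_0$. So the limit is positive a.e.\ on $\{\varphi=1\}$, which can be an arbitrarily large ball.
\end{proof}

\section{Local existence}\label{s:local}

We use Bernstein's method; see \cite{CDV} for its nonlocal form. Vacuum is handled by Glaeser's inequality, as in the theory of degenerate parabolic equations \cite{OR}.

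\begin{proof}[Proof of Lemma \ref{l:bern}]
Let $I=[t',t'']\subset[t_0,t_1]$ with $K|I|\le1$, and let $S=1+\sup_I\|f\|_n$. Set $P=\cT-AL_0-\nu\Delta_{x,v}$ and
\[
Z=\sum_{|k|\le n}|\partial^kf|^2,\qquad G=\sum_{|k|\le n}\int_{B_1}\frac{|\partial^kf(v+w)-\partial^kf(v)|^2}{|w|^{d+2s}}\dd w .
\]
Then $PZ\le-AG+2\sum_k\partial^kf\,P\partial^kf$, and
\[
P\partial^kf=-[\partial^k,v\cdot\nabla_x]f+A\,L_1\partial^kf+\partial^k(b[f]f)+\sum_{0<l\le k}\binom kl\,\partial^lA\;L\partial^{k-l}f .
\]
By \eqref{e:conv}, $|\partial^lA|\lesssim(1+\|f\|_{|l|})\vv^{-\mu}$ and $|\partial^lb[f]|\lesssim\|f\|_{|l|}$. So the first three terms are $O(KS\vv^{-q})$. The same bound holds for the terms with $|l|=n$, by the hypothesis on $Lf$. It also holds for the terms with $2\le|l|\le n-1$, since then $\|L\partial^{k-l}f\|_0\lesssim S$.

There remain the terms with $|l|=1<n$. For $h=\partial^{k-l}f$, write
\[
L_0h(v)=\int_0^1\int_{B_1}\frac{w\cdot\big(\nabla_vh(v+\tau w)-\nabla_vh(v)\big)}{|w|^{d+2s}}\dd w\dd\tau .
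\]
The Cauchy--Schwarz inequality and the substitution $w\mapsto w/\tau$ give $|L_0h|\lesssim G^{1/2}$. Also $|L_1h|\lesssim S\vv^{-q}$. Since $|\partial^lA|\lesssim\min\{K,(KA)^{1/2}\}$, we arrive at
\[
PZ\le-AG+CZ^{1/2}\big((KAG)^{1/2}+KS\vv^{-q}\big)\le CKS^2\vv^{-2q}.
\]
Lemma \ref{l:comp}(b) yields $S^2\le C(1+\|f(t')\|_n)^2+CK|I|S^2$. If $K|I|$ is small, the last term can be absorbed. Iterating over consecutive intervals proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
\emph{The viscous problem.} Add $\nu\Delta_{x,v}f$ to the right side of \eqref{e:eps}, with $\nu\in(0,1]$. The solution operator $S_\nu(t)$ of $\cT-\nu\Delta_{x,v}$ is free transport composed with convolution by a Gaussian, whose covariance is comparable to $\nu t$ for $t\le1$. Hence $\|S_\nu(t)g\|_{n+j}\le C_{\nu,n}t^{-j/2}\|g\|_n$ for $j\in\{0,2\}$ and $t\le1$.

Let $\mathcal N(f)$ be the right side of \eqref{e:eps}, and split $L$ at $|w|=\sqrt t$. The short jumps contribute $O(t^{1-s})$ to $\|\mathcal N(f)\|_{n-2}$, and the other terms contribute $O(t^{-s})$ to $\|\mathcal N(f)\|_n$. With the Leibniz rule we get, for $n\ge2$,
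\[
\|S_\nu(t)\mathcal N(f)\|_n\le C_{\nu,n}\,t^{-s}\,(1+\|f\|_{n-1})\|f\|_n ,
\]
together with a corresponding local Lipschitz bound. Since $s<1$, the contraction principle applied to Duhamel's formula gives a local solution $f^\nu$. By Gr\"onwall's inequality and induction on $n$, it continues with all norms $\|f^\nu\|_n$ bounded as long as $\|f^\nu\|_2$ stays bounded. In particular it is a classical solution.

To see that $f=f^\nu$ is nonnegative, let $P=\cT-(a[f_+]+\eps\vv^{-\mu})L-b[f]-\nu\Delta_{x,v}$. Then $P(-f)=a[f_-]Lf\le C\|f_-\|_0\vv^{-q}$. On successive short time intervals, Lemma \ref{l:comp}(b) gives $\sup\|f_-\|_0\le\frac12\sup\|f_-\|_0$. So $f_-=0$.

\emph{Bounds independent of $\nu$.} Since $A\ge0$ on $\R^{2d}$, Glaeser's inequality gives
\[
|\nabla_{x,v}A|^2\le2\|D^2_{x,v}A\|_{L^\infty}A\lesssim(1+\|f\|_2)A .
\]
Also $\|Lf\|_0\lesssim\|f\|_2$. So Lemma \ref{l:bern} applies with $n=2$, and $X(t)=1+\sup_{[0,t]}\|f\|_2$ satisfies $X(t)\le Ce^{CtX(t)}X(0)$. The function $X$ is continuous, because $\cT\partial^kf=O(\vv^{-q})$ and free transport preserves $\|\cdot\|_0$. Hence $f^\nu$ exists and $X(t)\le2CX(0)$ up to time $T_0=c/X(0)$. Lemma \ref{l:bern} and induction on $n$ then bound every $\|f^\nu\|_n$ on $[0,T_0]$, uniformly in $\nu$.

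\emph{Convergence and uniqueness.} The difference $h=f^\nu-f^{\nu'}$ satisfies
\[
\big(\cT-(a[f^\nu]+\eps\vv^{-\mu})L-b[f^\nu]\big)h=Q(h,f^{\nu'})+\nu\Delta f^\nu-\nu'\Delta f^{\nu'} .
\]
The right side is $O((\|h\|_0+\nu+\nu')\vv^{-q})$. Lemma \ref{l:comp}(b), applied to $\pm h$ on short time intervals, gives $\|h\|_0\lesssim\nu+\nu'$. By interpolation, $f^\nu$ converges in every norm $\|\cdot\|_n$, uniformly on $[0,T_0]$, and the limit is a smooth solution. The same estimate with $\nu=\nu'=0$, applied to two smooth solutions, proves uniqueness.
\end{proof}

\appendix

\section{A Schauder estimate without time regularity}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:schauder}]
\emph{Step 1: coefficients depending only on $t$.} Let $\ba_0(t)\in[1/\Lambda,\Lambda]$ be continuous. Let $G$ have the same qualitative regularity as $g$, and compact support in $(-1,0]\times\R^{2d}$. Suppose that $S=\cT G-\ba_0LG$ satisfies
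\begin{equation}\label{e:S}
|S(t,z)-S(t,0)|\le H|z|^\alpha\qquad\text{for all }t,z .
\end{equation}
We claim that
\begin{equation}\label{e:second}
|G(0,0,w)+G(0,0,-w)-2G(0,0,0)|\lesssim H|w|^\beta .
\end{equation}

Let $\psi(k)=\int(1-\cos(k\cdot w))|w|^{-d-2s}\dd w=c|k|^{2s}$ be the symbol of $-L$. Solving the equation by the Fourier transform and rescaling, we find
\[
G(0,0,w)=\int_0^1\iint S\big(-h,\ -hw+h^{1+\frac1{2s}}x,\ w+h^{\frac1{2s}}v\big)\,p_h(x,v)\dd x\dd v\dd h ,
\]
where $p_h$ is the probability density with characteristic function
\[
\exp\Big(-\int_0^1\ba_0(h\tau-h)\,\psi(k_2-\tau k_1)\dd\tau\Big).
\]
Split the integral defining $\psi$ into $|w|<1$ and $|w|\ge1$. This writes $p_h$ as a convolution of two probability measures. For the first, the integral in the exponent is smooth in $(k_1,k_2)$, has polynomially bounded derivatives, and is at least $c'|(k_1,k_2)|^{2s}-C$. So this measure has a Schwartz density, with bounds uniform in $h$. The second is a compound Poisson law, whose moment of order $\alpha<2s$ is uniformly bounded. Hence $\int(p_h+|D^2p_h|)\jap z^\alpha\dd z\lesssim1$.

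Let $W_h(w)$ be the inner double integral minus $S(-h,0)$, and let $\widetilde W_h(w)=W_h(h^{1/(2s)}w)$. By \eqref{e:S}, placing derivatives on $p_h$,
\[
|\widetilde W_h(w)|+|D^2\widetilde W_h(w)|\lesssim Hh^{\alpha/(2s)}\jap w^\alpha .
\]
Since $\alpha\le\beta\le2$, the second difference of $\widetilde W_h$ at $0$ is $\lesssim Hh^{\alpha/(2s)}|w|^\beta$. That of $W_h$ is therefore $\lesssim Hh^{(\alpha-\beta)/(2s)}|w|^\beta$. This is integrable in $h$, because $\beta<2s+\alpha$, and \eqref{e:second} follows.

\emph{Step 2: freezing the coefficient.} Define
\[
Y(\rho)=1+\sup_{(t,x)\in(-\rho,0]\times B_\rho}\|g(t,x,\cdot)\|_{C^\beta(B_\rho)} .
\]
Fix $\frac12\le\rho<\rho'\le\frac34$, let $\varrho=(\rho'-\rho)/10$, and take a point of $\cC_{(\rho+\rho')/2}$. Move this point to the origin by a Galilean transformation. At each time this is a translation in $z$, so it preserves the H\"older hypotheses. Let $\chi_1=\chi(t/\varrho)$, $\chi_2=\chi(z/\varrho)$, $G=\chi_1\chi_2g$ and $\ba_0(t)=\ba(t,0,0)$, extended as a constant for $t<-\varrho$.

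Fix $\beta'\in(2s,\beta)$ and let $\vartheta=\beta'/\beta<1$. By interpolation between $L^\infty$ and $C^\beta$, both $Lg$ (on the support of $\chi_1\chi_2$) and $LG$ (everywhere) are bounded by
\[
H=C\varrho^{-C}\,Y(\rho')^{\vartheta}.
\]
Hence $|S|\lesssim H$. After enlarging $C$, this gives \eqref{e:S} for $|z|\ge\varrho/4$. For $|z|<\varrho/4$,
\[
S=\chi_1'\,g+\chi_1\Big((\ba-\ba_0)Lg+F+\ba_0\,L\big((1-\chi_2)g\big)\Big).
\]
Here $|\ba-\ba_0|\le\Lambda|z|^\alpha$. The last term involves only jumps with $|w|\ge\varrho/4$, so it is H\"older continuous in $z$, as are $g$ and $F$. Thus \eqref{e:S} holds for all $z$.

By \eqref{e:second} for $|w|<\varrho/2$, and by $|g|\le\Lambda$ for larger $w$, the second differences of $g$ in $v$ at points of $\cC_{(\rho+\rho')/2}$ are $\lesssim H|w|^\beta$. Since $\beta\in(0,2)$ is not an integer, they control the $C^\beta$ norm on the smaller ball. With Young's inequality,
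\[
Y(\rho)\le C(\rho'-\rho)^{-C}Y(\rho')^\vartheta\le\tfrac12Y(\rho')+C'(\rho'-\rho)^{-C'} .
\]
As $Y(3/4)<\infty$, the standard iteration lemma \cite[Lemma 6.1]{Gi} gives $Y(1/2)\le C$.
\end{proof}

\end{document}
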